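\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\bf Global Stability of Accelerated Expansion in Nonlinear Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the global phase space of homogeneous universes that contain a magnetic fluid of nonlinear electrodynamics and radiation whose bulk pressure obeys the nonlinear Israel-Stewart equation. All non-tilted Bianchi types are included. The data have positive entropy but may be expanding or contracting, with arbitrary shear and curvature. We find an explicit window of the viscosity coefficient in which the accelerating power-law solution attracts every solution of types I--VIII and almost every closed isotropic solution. For bounded viscosity laws that relax quickly at turning points, it also attracts almost every solution of type IX. The exceptional solutions tend to a static or a coasting universe, so no solution collapses or keeps cycling with finite amplitude. Both ends of the window are sharp, and the conclusion fails without the nonlinear magnetic term.
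\end{abstract}

\section{Introduction}

Supernova observations show that the cosmic expansion is accelerating \cite{sn}. Bulk viscosity can produce such a phase without a cosmological constant, but only far from equilibrium. For this reason Maartens and M\'endez \cite{mm} extended the Israel-Stewart theory \cite{is} to the nonlinear regime, where they found inflationary power-law solutions. Chimento et al.\ \cite{cjmm} analyzed the stability of flat Friedmann-Robertson-Walker (FRW) solutions in this theory. They left open the effects of spatial curvature and of a second fluid. Acquaviva and Beesham \cite{ab} added dust, classified the critical points and illustrated their basins numerically. Later phase space studies treated a locally rotationally symmetric Bianchi I model \cite{lrs} and an interacting dark sector \cite{aac}.

Nonlinear electrodynamics (NLED) acts at the opposite end of cosmic history. De Lorenci et al.\ \cite{dkns} showed that a quadratic correction to the Maxwell Lagrangian makes a magnetic universe bounce, and Novello et al.\ \cite{nov} obtained cyclic solutions. Vollick \cite{vol} observed that an electric component can remove the bounce. Sharif and Mumtaz \cite{sm} combined NLED with nonlinear viscous radiation in an expanding flat FRW model. They found a sink $P^-$ and argued from phase portraits that viscosity and the electromagnetic field both favor stable acceleration. In their planar system the electromagnetic pressure is a fixed parameter, although the conservation law makes it evolve.

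Global results are known when the acceleration has a different source. Wald \cite{wald} proved that a positive cosmological constant $\Lambda$ isotropizes all initially expanding Bianchi models, except that type IX requires a restriction on the curvature. Kitada and Maeda \cite{km} extended this to power-law inflation. The restriction is needed because closed models can recollapse. Tolman \cite{tol} noted that if the collapse is replaced by a bounce, entropy production enlarges successive cycles. Barrow and D\c{a}browski \cite{bd} showed that $\Lambda>0$ then ends the oscillations of a closed FRW model. Barrow and Ganguly \cite{bg} found the same behavior in type IX by approximate and numerical methods, using a ghost field and injecting entropy by hand at each bounce.

Here we prove a global attractor theorem for the matter model of \cite{sm}, with no restriction on the curvature, the shear or the sign of the expansion. The scenario of cycles followed by acceleration is that of \cite{bd,bg}. In our case there is no $\Lambda$, the entropy is produced by the transport equation, and the exceptional solutions are classified. We know of no earlier proof of this scenario for almost all Bianchi IX data.

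Section \textbf{2} sets up the equations. Section \textbf{3} states and proves the main results. The late-time scale factors are derived in section \textbf{4}, and the last section summarizes the results and their limits.

\section{Nonlinear Electrodynamics and General Equations}

We use units $8\pi G=c=\mu_0=1$ and the Lagrangian $\mathcal L=-\frac14F+\alpha F^2$, where $F=F_{\mu\nu}F^{\mu\nu}$ and $\alpha>0$. As in \cite{dkns,vol,sm}, the averaged field is treated as a perfect fluid with
\begin{align}
\rho_{EM}&=\tfrac12(B^2+E^2)-4\alpha(B^2-E^2)(B^2+3E^2),\label{em}\\
p_{EM}&=\tfrac16(B^2+E^2)-\tfrac{4\alpha}{3}(B^2-E^2)(5B^2-E^2).\nonumber
\end{align}
Flux conservation gives $B=B_0/a^2$, where $a$ is the mean scale factor. Until section \textbf{3.4} we take $E=0$ and $B_0\ne0$, so that
\[
\rho_{EM}=\frac m{a^4}-\frac n{a^8},\qquad p_{EM}=\frac m{3a^4}-\frac{5n}{3a^8},\qquad m=\frac{B_0^2}2,\quad n=4\alpha B_0^4 .
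\]

The metric is $-dt^2+g(t)$, with $g(t)$ left-invariant on a three-dimensional Lie group, and both fluids move along $\partial_t$. We write $\Theta=3\dot a/a$ for the expansion, $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$ for the shear and $R$ for the scalar curvature of $g$. In types I--VIII, which include the flat and open FRW models, $R\le0$ \cite{wald}.

In type IX the metric can be taken diagonal \cite{we}, with axes $a_i=ae^{\beta_i}$ and $\sum\beta_i=0$. We normalize them so that $a_i=1$ is the unit sphere. Then $2\sigma^2=|\dot\beta|^2$ and
\begin{equation}\label{IX}
R=\frac2{a^6}\Big(2\sum_{i<j}a_i^2a_j^2-\sum_ia_i^4\Big),\qquad
\ddot\beta+\Theta\dot\beta=\tfrac12\nabla R,
\end{equation}
where $\nabla$ is the gradient in the $\beta$-plane at fixed $a$. If $R>0$, Heron's formula gives $R=2/\varrho^2$, where $\varrho$ is the circumradius of the triangle with sides $a_i$. Hence $R\le6/a^2$, and each set $\{\beta:a^2R\ge c\}$ with $c>0$ is compact. The only critical point of $R$ in the $\beta$-plane is the round metric $\beta=0$, since a critical metric is Einstein. We put $K=1$ for type IX and $K=0$ for the other types.

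The radiation has density $\rho$ and pressure $\rho/3+\Psi$. The bulk pressure obeys \cite{mm}
\begin{equation}\label{MM}
\tau\dot\Psi=-\zeta\Theta-\Psi\Big(1+\frac{\tau_*}\zeta\Psi\Big)^{-1}-\frac{\tau\Psi}2\Big[\Theta+\frac{\dot\tau}\tau-\frac{\dot\zeta}\zeta-\frac{\dot T}T\Big],
\end{equation}
with $\tau=3\zeta/(4\nu^2\rho)$, $\tau_*=k^2\tau$, $T\propto\rho^{1/4}$ and $\nu^2\le2/3$.

The law $\zeta=\zeta_0\Theta$ of \cite{ab,sm} is not positive for $\Theta\le0$, so it has to be continued to contracting phases. We take
\[
\zeta=\sqrt{3\rho}\;z(h),\qquad h=\frac\Theta{\sqrt{3\rho}},\qquad\phi(h)=hz(h),
\]
where $z$ is any smooth, even, positive function with $z(1)=\zeta_0$ and $d\phi/dh>0$. This class contains $\zeta\propto\sqrt\rho$. It also contains laws that equal $\zeta_0|\Theta|$ on any prescribed range $0<h_-\le|h|\le h_+$, with $h_-<1<h_+$.

We introduce
\[
y=-\frac{3\Psi}{4\rho},\qquad Y=\sqrt2\,\nu,\qquad\kappa=\frac{k^2}{\nu^2},\qquad b=\frac{4\nu^2}3,\qquad y_m=\min\{Y,1/\kappa\},
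\]
and assume throughout that $\frac12<y_m\le1$. The lower bound is needed for the viscous fluid to drive acceleration, and the upper bound excludes phantom states. For the choice $k=\nu$ of \cite{sm}, the assumption reads $\nu^2>1/8$.

The constraint, Raychaudhuri and conservation equations are
\begin{align}
\tfrac13\Theta^2&=\rho+ma^{-4}-na^{-8}+\sigma^2-\tfrac12R,\label{con}\\
\dot\Theta&=-\tfrac13\Theta^2-2\sigma^2+(2y-1)\rho-ma^{-4}+3na^{-8},\label{ray}\\
\dot\rho&=-\tfrac43(1-y)\rho\Theta.\label{rho}
\end{align}
The square bracket in Eq.(\ref{MM}) equals $\Theta[1+\frac53(1-y)]$, so that equation becomes
\begin{equation}\label{y}
\dot y=\tfrac12(Y^2-y^2)\Theta-\frac y{\tau(1-\kappa y)},\qquad\frac1\tau=\frac{b\sqrt{\rho/3}}{z(h)} .
\end{equation}
Up to a constant factor, the Israel-Stewart entropy in a comoving volume is
\begin{equation}\label{S}
S=a^3\rho^{3/4}\Big(1-\frac{y^2}{Y^2}\Big),\qquad\dot S=\frac{a^3\rho^{3/4}y^2}{\nu^2\tau(1-\kappa y)} .
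\end{equation}
The physical phase space is $\rho>0$, $-Y<y<y_m$. It is the region where $S>0$ and the entropy production is finite and nonnegative, and all our solutions start in it. If $S_0$ is the initial entropy, then
\begin{equation}\label{low}
\rho\ge S_0^{4/3}a^{-4}
\end{equation}
at all later times.

Following the idea of \cite{wald}, we combine shear and curvature into one quantity,
\[
W=a^2\big(\sigma^2-\tfrac12R\big)+3K\ \ge\ a^2\sigma^2,\qquad\text{and put}\qquad r=\rho a^2 .
\]
Whenever $\dot X=\frac13\Theta X'$, we call $X'$ the derivative of $X$ with respect to $\ln a$. The constraint and its time derivative give
\begin{equation}\label{W}
3\dot a^2=h^2r=r+W-3K+ma^{-2}-na^{-6},\qquad W'=-4a^2\sigma^2 .
\end{equation}
Thus $-4W\le W'\le0$, while $r'=(4y-2)r$. In the time variable $ds=\sqrt{\rho/3}\,dt$ we have $d\ln a/ds=h$ and
\begin{align}
\frac{dh}{ds}&=(2y-1)(1-h^2)-\frac{2\sigma^2+ma^{-4}-3na^{-8}}\rho,\label{hs}\\
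z(h)\frac{dy}{ds}&=\tfrac32(Y^2-y^2)\phi(h)-\frac{by}{1-\kappa y}.\label{ys}
\end{align}

\section{Phase Space Analysis}

In this section we locate the critical points, state the main results and prove them. The letters $c$ and $C$ denote positive constants that may depend on the parameters and on the solution, but not on time.

\subsection{Critical Points and Main Results}

Two values of the viscosity coefficient are important:
\[
\zeta_c=\frac{32\nu^2}{9(8\nu^2-1)(2-\kappa)},\qquad
\zeta_b=\begin{cases}\dfrac{8\nu^2}{9(2\nu^2-1)(1+\kappa)},&\nu^2>\frac12,\\[2mm] \infty,&\nu^2\le\frac12.\end{cases}
\]
The right side of Eq.(\ref{ys}) vanishes for $(y,\phi)=(\frac12,\zeta_c)$ and, if $\nu^2>\frac12$, for $(y,\phi)=(-1,-\zeta_b)$. For $k=\nu$ we always have $\zeta_c<\zeta_b$. For example, $\nu^2=2/3$ gives $\zeta_c=64/117$ and $\zeta_b=8/9$.

During expansion, Eq.(\ref{ys}) reads
\begin{equation}\label{f}
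y'=f(y,h)=\tfrac32(Y^2-y^2)-\frac{by}{\phi(h)(1-\kappa y)} .
\end{equation}
For $0<y<y_m$, $f$ decreases in $y$ and increases in $h$. The function $f(\cdot,1)$ has a unique zero $y_*\in(0,y_m)$, and $y_*>\frac12$ exactly when $\zeta_0>\zeta_c$. Three end states will occur.

\begin{itemize}
\item The flat power-law solution $P^-$ of \cite{mm,ab,sm}. A solution converges to $P^-$ if it exists for all future time, $a\to\infty$, $h\to1$, $y\to y_*$, and $\sigma^2/\rho$, $R/\rho$, $\rho_{EM}/\rho\to0$. The limiting deceleration parameter is $1-2y_*$.
\item The closed coasting solution $P_c$, present for $\zeta_0>\zeta_c$. Convergence to it means $a\to\infty$, $\beta\to0$, $a\dot\beta\to0$, $y\to\frac12$ and $h\to h_c$, where $h_c\in(0,1)$ solves $\phi(h_c)=\zeta_c$.
\item The round static solution $P_s$. It has $y=0$, $a_s^6=2n/3$ and $\rho_s=\frac92a_s^{-2}-ma_s^{-4}$, and it is present when $\rho_s>0$.
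\end{itemize}

For anisotropic type IX models we impose two further conditions on the viscosity law:
\begin{equation}\label{V}
z\text{ is bounded},\qquad\int_0^{h_2}\frac{dh}{z(h)}>\frac2b,\quad\text{where }\phi(h_2)=\frac{\zeta_c}2 .
\end{equation}
The second says that relaxation is fast near turning points, as it is for $\zeta_0|\Theta|$. A bounded law that equals $\zeta_0|\Theta|$ for $h_-\le|h|\le h_+$ satisfies (\ref{V}) as soon as $h_-<\sqrt{\zeta_c/2\zeta_0}\;e^{-2\zeta_0/b}$.

\begin{theorem}\label{main}
Let $\zeta_c<\zeta_0<\zeta_b$.
\begin{enumerate}
\item[(i)] Every solution of types I--VIII converges to $P^-$.
\item[(ii)] Assume (\ref{V}). Then every type IX solution exists for all future time and converges to $P^-$, $P_c$ or $P_s$. The data that converge to $P^-$ form an open set whose complement has Lebesgue measure zero.
\item[(iii)] Within the class of closed FRW models, the conclusions of (ii) hold without assumption (\ref{V}).
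\end{enumerate}
\end{theorem}

The window cannot be widened. For $\zeta_0\le\zeta_c$ the point $P^-$ does not accelerate. The upper end, and the need for NLED, are covered by the next result.

\begin{theorem}\label{sharp}
Suppose that $\zeta_0>\zeta_b$, or that $\alpha B_0=0$. Then each Bianchi type contains a nonempty open set of data for which $a\to0$ and the total density diverges in finite time.
\end{theorem}

\subsection{Continuation, Capture and Bounce}

\begin{lemma}\label{cont}
If a maximal solution ends at a finite future time, then $\inf a=0$. This also holds for $\alpha B_0=0$.
\end{lemma}

\begin{proof}
Suppose that $a\ge c$ on a finite interval. By Eq.(\ref{W}), $r+W\le C$ at all zeros of $\Theta$. Both $\rho$ and $W$ decrease during expansion. Hence $\Theta$ is bounded above, and so is $a$. During contraction $\rho$ and $W$ grow at most like fixed powers of $1/a$. Therefore $\rho$, $W$, $\sigma$ and $\Theta$ are bounded, and $g$ stays in a compact set.

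Eqs.(\ref{low}) and (\ref{S}) keep $\rho$ away from $0$ and $y$ away from $\pm Y$. In particular $h$ is bounded. Near $y=1/\kappa$, Eq.(\ref{ys}) then gives
\begin{equation}\label{bar}
\frac{dy}{ds}\le C-\frac c{1-\kappa y},
\end{equation}
so $y$ stays away from $1/\kappa$. The solution remains in a compact subset of the phase space and can be continued.
\end{proof}

For $\zeta_0>\zeta_c$ we fix $y_1\in(\frac12,y_*)$ and $h_1\in(0,1)$ such that $f(y_1,h_1)>0$. We also define
\[
Z=r\,(Y+y)^{8/3}.
\]

\begin{lemma}\label{capt}
Let $\zeta_0>\zeta_c$. There is a constant $c_1>0$, depending only on the parameters, with the following properties.
\begin{enumerate}
\item[(a)] If $h\ge h_1$ on $[t_1,t]$, then $r(t)\ge c_1Z(t_1)$.
\item[(b)] If $h\ge h_1$ from some time on, the solution converges to $P^-$. Moreover, $h-1$ and $y-y_*$ are $O(a^{-\epsilon})$ for some $\epsilon>0$.
\item[(c)] Let $K=1$, $A>0$ and $M(A)=(3+nA^{-6})/(1-h_1^2)$. If $\Theta>0$, $a\ge A$ and $c_1Z>M(A)$ at some time, the solution converges to $P^-$.
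\end{enumerate}
\end{lemma}

\begin{proof}
(a) While $y\le0$ we have $f\ge\frac32(Y^2-y^2)$, and hence
\[
(\ln Z)'\ge4y-2+4(Y-y)=4Y-2>0 .
\]
While $0\le y\le y_1$ we have $y'\ge f(y_1,h_1)$. This stage lasts at most $L_1=y_1/f(y_1,h_1)$ e-folds, during which $(\ln r)'\ge-2$. Afterwards $y\ge y_1$ and $r$ increases. So we may take $c_1=(2Y)^{-8/3}e^{-2L_1}$.

(b) The solution is global by Lemma \ref{cont}. By (a), $\dot a=h\sqrt{r/3}\ge c$, so $a\to\infty$. The bounds on $f$ above show that $y\ge y_1$ eventually, and then $r\ge ca^{4y_1-2}$. Since $W$ decreases, Eq.(\ref{W}) shows that $h^2-1$, $\sigma^2/\rho$, $R/\rho$ and $\rho_{EM}/\rho$ are all $O(a^{2-4y_1})$. Together with (\ref{bar}), this gives $y'=f(y,1)+O(a^{2-4y_1})$. As $\partial_yf\le-\frac32$ for $y\ge\frac12$, we obtain $y-y_*=O(a^{-\epsilon})$.

(c) By Eq.(\ref{W}),
\begin{equation}\label{M}
a\ge A,\quad r>M(A)\qquad\Longrightarrow\qquad h^2>h_1^2 .
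\end{equation}
Since $r\ge c_1Z$, this applies at the given time. As long as $h\ge h_1$, part (a) gives $r>M(A)$ and so $h>h_1$. Thus $h>h_1$ persists, and (b) applies.
\end{proof}

Next we consider the high-density region $a\le a_0$, where $a_0=\sqrt{m/6}$ for $K=1$ and $a_0=\infty$ for $K=0$. Put
\[
G=(W-3K)a^6+ma^4,\qquad Q=\rho a^8+G .
\]
Then $G'=(6W-4a^2\sigma^2-18K)a^6+4ma^4$ and $(\rho a^8)'=4(1+y)\rho a^8$. In the region $a\le a_0$ it follows that
\begin{equation}\label{G}
G>0,\qquad2G\le G'\le6G,\qquad|Q'|\le8Q .
\end{equation}
The constraint and Raychaudhuri equations take the form
\begin{equation}\label{Q}
\tfrac13a^8\Theta^2=h^2\rho a^8=Q-n,\qquad\frac{d^2(a^4)}{dt^2}=\frac{2Q'}{3a^4} .
\end{equation}
Hence $Q\ge n$ and $h^2\ge1-n/Q$ in this region. Also, $|h|\le1$ exactly when $G\le n$.

\begin{lemma}\label{bounce}
Let $\zeta_c<\zeta_0<\zeta_b$.
\begin{enumerate}
\item[(a)] If $K=0$, every solution is global and has $h\ge h_1$ for large $t$.
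\item[(b)] If $K=1$, there are constants $C_0,L\ge1$ with the following property. Suppose that $\Theta(t_0)\le0$ and $C_0a(t_0)<a_0$. Then there is a time $t_b\ge t_0$ with $\Theta(t_b)=0$ and $a(t_b)\le C_0a(t_0)$, after which the solution expands up to $a=a_0$. During this expansion, $h\ge h_1$ whenever $a\ge e^La(t_b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\zeta_0<\zeta_b$, Eq.(\ref{ys}) gives $\delta\in(0,\frac12)$ and $c_2>0$ such that
\begin{equation}\label{push}
\frac{dy}{ds}\ge c_2\qquad\text{for }|h|\le1,\quad-Y<y\le-1+\delta .
\end{equation}
For $y\ge-1+\delta$, (\ref{G}) gives $Q'\ge4\delta Q$. Every state with $a\le a_0$ belongs to one of four stages. We show that the solution passes through them in order, possibly skipping some. Lemma \ref{cont} guarantees existence in each stage.

\emph{Stage A: $\Theta<0$ and $G>n$.} Here $h<-1$, so $\dot a\le-c/a$ by (\ref{low}). By (\ref{G}), $G$ falls at least as fast as $a^2$. It therefore reaches $n$ in finite time at a positive value of $a$.

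\emph{Stage B: $G\le n$ and $y<-1+\delta$.} By (\ref{push}), this stage has $s$-length at most $Y/c_2$. Since $|h|\le1$, the total variation of $\ln a$ is also at most $Y/c_2$, and the duration in $t$ is finite by (\ref{low}). We set $C_0=e^{Y/c_2}$, so that in case (b) the solution cannot reach $a_0$ during this stage. The stage ends either with $y=-1+\delta$, or with $G=n$ and $\Theta>0$.

\emph{Stage C: $\Theta<0$, $G\le n$ and $y\ge-1+\delta$.} The last two conditions persist during contraction, by (\ref{G}) and (\ref{push}). Now $Q$ falls at least as fast as $a^{4\delta}$, while $Q\ge n$. So $a$ is bounded below. By (\ref{Q}), $a^4$ is uniformly convex, and $\Theta$ reaches zero in finite time.

\emph{Stage D: either $\Theta>0$ and $G\ge n$, or $\Theta\ge0$ and $y\ge-1+\delta$.} In the first case $G$ increases, so $h\ge1$ persists. In the second case, $\dot y>0$ whenever $y<0$, and $a^4$ is strictly convex. So the conditions persist, $\Theta>0$ afterwards, and $Q$ grows at least like $a^{4\delta}$. The bound $h^2\ge1-n/Q$ then gives $h\ge h_1$ after a fixed number of e-folds. In both cases $a$ increases to $a_0$.

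This proves (a). For (b), let $t_b$ be the last zero of $\Theta$ before $a$ reaches $a_0$. It occurs no later than the start of stage D. Before that time $a$ can increase only in stage B, so $a(t_b)\le C_0a(t_0)$. Stage D begins at most $Y/c_2$ e-folds after $t_b$, which gives $L$.
\end{proof}

\subsection{Case I ($E=0$)}

Theorem \ref{main}(i) follows from Lemmas \ref{bounce}(a) and \ref{capt}(b). We prove (ii) in five steps, and then deduce (iii).

\subsubsection*{Step 1. A deep contraction is the last one}

We claim that each type IX solution has a number $a_*>0$ with the following property: if $\Theta\le0$ and $a\le a_*$ at some time, the solution converges to $P^-$.

Take $t_b$ from Lemma \ref{bounce}(b) and write $a_b=a(t_b)$. For small $a_*$ we have $e^La_b<a_0$. During the $L$ e-folds after $t_b$, (\ref{G}) and (\ref{Q}) give $Q\le ne^{8L}$, and hence $0\le\Theta\le Ca^{-4}$. Put $\varepsilon=Y+y$. The inequality $S\ge S_0$ implies
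\begin{equation}\label{eps}
\rho\ge c\,a^{-4}\varepsilon^{-4/3} .
\end{equation}
Since $z$ is bounded, Eq.(\ref{y}) gives $\dot y\ge c\sqrt\rho$ whenever $\varepsilon\le Y/2$. At such times
\[
\varepsilon'=\frac{3\dot y}\Theta\ge c\,a^4\sqrt\rho\ge c\,a_b^2\,\varepsilon^{-2/3} .
\]
So at $a=e^La_b$, either $\varepsilon\ge Y/2$ or $\varepsilon^{5/3}\ge ca_b^2$. In both cases $\varepsilon\ge ca_b^{6/5}$. Using (\ref{eps}) again,
\[
Z\ge c\,a_b^{-2}\varepsilon^{4/3}\ge c\,a_b^{-2/5},
\]
with $c$ independent of $t_b$. We choose $a_*$ so small that $c_1Z>M(a_0)$.

From this time on, $h\ge h_1$ holds up to $a=a_0$ by Lemma \ref{bounce}(b). It persists beyond $a_0$ by Lemma \ref{capt}(a) and (\ref{M}). The claim now follows from Lemma \ref{capt}(b).

If $\inf a$ were zero, the solution would contract at some $a\le a_*$ and would then converge to $P^-$, which is a contradiction. Hence $A=\inf a>0$ for every solution, and every solution is global. In Steps 2--4 we fix a solution that does not converge to $P^-$.

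\subsubsection*{Step 2. The quantities $r$, $W$ and $\dot a$ are bounded}

At zeros of $\Theta$ we have $r+W\le3+nA^{-6}$. During expansion $W$ decreases, and $r$ can increase only when $y>\frac12$. At such times $Z>r$, so $r\le M(A)/c_1$ by Lemma \ref{capt}(c).

Consider next a contraction that ends at a zero of $\Theta$. There $W$ is bounded by its final value. Since $\dot y<0$ whenever $y>0$, the sign of $y-\frac12$ changes at most once, from positive to negative. Thus $r$ first decreases and then increases, and it is bounded by its values at the endpoints.

Finally, in a contraction that never ends, $a$ stays between two positive constants. Then $r$ and $W$ are bounded, as in Lemma \ref{cont}. So $r+W\le C$ in all cases, and $\dot a$ is bounded by Eq.(\ref{W}).

\subsubsection*{Step 3. If $a$ does not tend to infinity, the solution converges to $P_s$}

Let $t_j\to\infty$ with $a(t_j)$ bounded. As $S\le a^{3/2}r^{3/4}$, the entropy increases to a finite limit $S_\infty$. On the intervals $|t-t_j|\le2$, the quantities $a^{\pm1}$, $\rho^{\pm1}$, $\tau^{\pm1}$, $\sigma$, $\Theta$ and $\dot\Theta$ are uniformly bounded. By (\ref{bar}), $y$ stays uniformly away from $1/\kappa$ on $|t-t_j|\le1$, so $\dot y$ is bounded there.

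Eq.(\ref{S}) shows that the integral of $y^2$ over these intervals tends to zero. Hence $y\to0$ uniformly on them. Integrating Eq.(\ref{y}) shows that the integral of $\Theta$ over any subinterval tends to zero, and so $\Theta\to0$ uniformly as well. In particular, each interval contains a point at which $\dot\Theta=o(1)$. Eqs.(\ref{con}) and (\ref{ray}) give
\begin{equation}\label{id}
\dot\Theta+\tfrac43\Theta^2=2(1+y)\rho+\sigma^2+2ma^{-4}-\tfrac32R ,
\end{equation}
so $R\ge c$ at these points. Thus $\beta$ lies in a fixed compact set there. Since $\sigma$ is bounded, $\beta(t_j)$ is bounded too.

A subsequence of the states at $t_j$ therefore converges to a point of the phase space. Along the orbit of this point, $S\equiv S_\infty$. This forces $y\equiv0$, and then $\Theta\equiv0$ by Eq.(\ref{y}). Consequently $a$, $\rho$, $\sigma$ and $R$ are constant on this orbit, with $R>0$. We show that $\sigma=0$.

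Suppose not. Then $\beta$ moves at constant nonzero speed along a compact regular level set of $R$, and so it traverses a closed curve. This curve must enclose the only critical point $\beta=0$. It therefore crosses the line $a_2=a_3$ on both sides of the origin.

At a crossing, put $a_2=a_3=\ell$ and $\xi=a_1^2/\ell^2$. By symmetry, $\nabla R$ points along the line, so $\dot\beta=\pm\sigma(0,1,-1)$. Eq.(\ref{IX}) gives
\[
R=\frac{2(4-\xi)}{\ell^2},\qquad|\nabla R|^2=\frac{128(\xi-1)^2}{3\ell^4},\qquad
\nabla^2R(\dot\beta,\dot\beta)=\frac{32(\xi-2)}{\xi\ell^2}\,\sigma^2 .
\]
Since $0=\ddot R=\frac12|\nabla R|^2+\nabla^2R(\dot\beta,\dot\beta)$, we find $\xi<2$ and
\begin{equation}\label{xi}
a^2R=2(4-\xi)\xi^{1/3},\qquad\frac{\sigma^2}R=\frac{\xi\,(\xi-1)^2}{3(2-\xi)(4-\xi)} .
\end{equation}
Both expressions must take the same values at two points $\xi_1<1<\xi_2<2$.

The logarithmic derivative of the first expression is $4(1-\xi)/[3\xi(4-\xi)]$. For $0<x<1$, its modulus is larger at $1-x$ than at $1+x$. Equality of the first expression therefore requires $\xi_2-1>1-\xi_1$. But $\xi/[(2-\xi)(4-\xi)]$ is increasing on $(0,2)$. So the second expression is strictly larger at $\xi_2$ than at $\xi_1$, which is a contradiction.

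Thus $\sigma=0$, and Eq.(\ref{IX}) gives $\beta=0$. Eqs.(\ref{con}) and (\ref{ray}) then identify the limit point as $P_s$. This applies to every sequence $t_j\to\infty$ on which $a$ is bounded. By continuity of $a$ we get $a\to a_s$, and the solution converges to $P_s$.

\subsubsection*{Step 4. If $a\to\infty$, the solution converges to $P_c$}

We consider only times so late that $ma^4\ge3n$. Eq.(\ref{hs}) then gives
\begin{equation}\label{sub}
\frac{dh}{ds}\le(2y-1)(1-h^2).
\end{equation}
For $h\le h_2$, Eq.(\ref{ys}) and the definition of $\zeta_c$ yield
\begin{equation}\label{drop}
z\frac{dy}{ds}\le-\frac b4\quad\text{if }y\ge\tfrac12,\qquad
z\frac{dy}{ds}\le-\frac b8\quad\text{if }y\ge\tfrac12-\delta_1,
\end{equation}
for some $\delta_1>0$. By (\ref{V}), there is $h_3\in(0,h_2)$ with $\int_{h_3}^{h_2}dh/z=2/b$. We claim that $h>h_3$ at all these late times.

First, $h$ cannot climb from $h_3$ to $h_2$. Suppose that it does so on an interval on which $h_3\le h\le h_2$. If $y\le\frac12$ at some point of the interval, this persists by (\ref{drop}), and $h$ cannot increase further by (\ref{sub}). So $y\ge\frac12$ on the whole interval. Since $dh/ds\le1$, the function $y+\frac b4\int_0^hdh/z$ is nonincreasing there. Hence $y$ drops by at least $\frac12$, which is impossible for $\frac12\le y<1$.

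Therefore, if $h\le h_3$ once, then $h<h_2$ forever. In that case $s\to\infty$, because $d\ln a/ds<h_2$ and $a\to\infty$. By (\ref{drop}), $y\le\frac12-\delta_1$ eventually. By (\ref{sub}), $h$ then becomes and remains negative. This contradicts $a\to\infty$ and proves the claim.

In particular, $W$ is eventually nonincreasing. By Lemma \ref{capt}(b), $h<1$ at arbitrarily late times, and Eq.(\ref{W}) gives $W<3$ at those times. Hence $W\le3-c$ eventually. It follows that $a^2R\ge c$, $r\ge c$ and $\dot a\ge c$ for large $t$, possibly with a smaller $c$.

We now use the variables
\[
w=a^{-2},\qquad v=\dot a,\qquad u=a\dot\beta,\qquad\hat R(\beta)=a^2R,
\]
and the conformal time $d\eta=dt/a$. This time is unbounded because $\dot a$ is bounded. The equations become
\begin{gather}
\frac{dw}{d\eta}=-2vw,\qquad\frac{d\beta}{d\eta}=u,\qquad\frac{du}{d\eta}=-2vu+\tfrac12\nabla\hat R,\nonumber\\
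3\frac{dv}{d\eta}=(2y-1)r-|u|^2-mw+3nw^3,\label{ext}
\end{gather}
together with Eq.(\ref{ys}). Here
\[
r=3v^2+\tfrac12\hat R-\tfrac12|u|^2-mw+nw^3,\qquad h=v\sqrt{3/r},\qquad ds=\sqrt{r/3}\,d\eta .
\]
This system is smooth for $r>0$ and $y<1/\kappa$, including across $w=0$. By the bounds above and (\ref{bar}), our orbit stays in a compact subset of this domain.

Its limit set is compact and invariant, and lies in $w=0$. On this set $W$ is constant, while $dW/d\eta=-2v|u|^2$ and $v>0$. So $u=0$ there, and hence $\beta=0$. The limit set is thus a compact invariant set of the planar system
\begin{equation}\label{plane}
\frac{dh}{ds}=(2y-1)(1-h^2),\qquad|h|<1,
\end{equation}
coupled to Eq.(\ref{ys}).

At a point of this set where $h$ is maximal, $dh/ds=0$ and $d^2h/ds^2\le0$. This means $y=\frac12$ and $dy/ds\le0$, that is, $\phi(h)\le\zeta_c$. In the same way, $\phi(h)\ge\zeta_c$ where $h$ is minimal. Hence $h\equiv h_c$ and $y\equiv\frac12$, so the limit set is $P_c$.

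\subsubsection*{Step 5. The exceptional data have measure zero}

We use the following consequence of the center-stable manifold theorem \cite[Theorem III.7]{shub}. Suppose that an equilibrium of a smooth flow has an eigenvalue with positive real part. Then the points whose orbits converge to it lie in countably many $C^1$ submanifolds of positive codimension. The isotropic states form an invariant submanifold, so it suffices to find such an eigenvalue there.

The point $P_c$ is an equilibrium of the system (\ref{ext}). The Jacobian of its planar part, Eqs.(\ref{plane}) and (\ref{ys}), has determinant
\[
-3(1-h_c^2)\big(Y^2-\tfrac14\big)\frac1{z(h_c)}\frac{d\phi}{dh}(h_c)<0 .
\]
So one eigenvalue is positive.

At $P_s$ we eliminate $\rho$ with the constraint and put $x=\ln(a/a_s)$. The linearized equations are
\[
3\ddot x=-18a_s^{-2}x+2\rho_sy,\qquad\dot y=3\nu^2\dot x-y/\tau .
\]
Their characteristic polynomial is
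\[
(\lambda^2+6a_s^{-2})(\lambda+1/\tau)-2\rho_s\nu^2\lambda .
\]
It is positive at $\lambda=-1/\tau$, so it has a root smaller than $-1/\tau$. The three roots add up to $-1/\tau$, so another root has positive real part.

Thus the data converging to $P_c$ or $P_s$ form a null set. The basin of $P^-$ is open, because every solution in it eventually satisfies the open condition $\Theta>0$, $a>a_0$, $c_1Z>M(a_0)$ of Lemma \ref{capt}(c). This proves (ii).

For closed FRW models $W=0$, and Eqs.(\ref{W}) and (\ref{low}) give $h^2\le1+mS_0^{-4/3}$. So $z$ is bounded along each solution, and Steps 1--3 apply. If $a\to\infty$, then $r\ge3-o(1)$, so the compactness needed in Step 4 is automatic. The limit set lies in the plane (\ref{plane}), and the rest of the argument is unchanged. This proves (iii). \hfill$\square$

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\zeta_0>\zeta_b$. By Eq.(\ref{ys}), there are $\delta\in(0,Y-1)$ and $h_4\in(0,1)$ such that $dy/ds<0$ for $y=-1-\delta$ and $h\le-h_4$. Consider the nonempty open set
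\[
\Theta<0,\qquad y<-1-\delta,\qquad(1-h_4^2)\rho a^8>n+3Ka^6 .
\]
In this set $h<-h_4$ by Eq.(\ref{W}), and $\rho a^8$ increases with time. So the set is forward invariant and $\dot a\le-ca^{-3}$. Hence $a\to0$ in finite time, and $\rho+\rho_{EM}\ge h_4^2\rho\to\infty$.

If $\alpha B_0=0$, then $n=0$. The conditions $\Theta<0$ and $y<\frac12$ are preserved, and Eq.(\ref{ray}) gives $\dot\Theta\le-\Theta^2/3$. So the solution ends in finite time. By Lemma \ref{cont} and (\ref{low}), $a\to0$ and $\rho\to\infty$.
\end{proof}

Table \textbf{1} summarizes the critical points.

\begin{table}[ht]
\centering
\textbf{Table 1: Critical Points for $\zeta_c<\zeta_0<\zeta_b$}\\[2mm]
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Point}&\textbf{Behavior}&\textbf{Basin, types I--VIII}&\textbf{Basin, type IX with (\ref{V})}\\
\hline
$P^-$&Sink&All data&Open, full measure\\
\hline
$P_c$&Saddle&Empty&Measure zero\\
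\hline
$P_s$&Saddle&Empty&Measure zero\\
\hline
\end{tabular}
\end{table}

\subsection{Case II ($E\neq0$)}

Put $D=E[1+16\alpha(E^2-B^2)]$. From Eq.(\ref{em}) and $B\propto a^{-2}$,
\[
\dot\rho_{EM}+\Theta(\rho_{EM}+p_{EM})=E\big(\dot D+\tfrac23\Theta D\big).
\]
So the conservation law gives $D\propto a^{-2}$. We take the branch $E,D>0$, which is the one connected to Maxwell theory, and we allow $B=0$.

\begin{proposition}
On this branch, no solution of types I--VIII bounces. If $\zeta_0>\zeta_c$, every expanding solution of these types converges to $P^-$.
\end{proposition}

\begin{proof}
As a function of $E\ge0$, $D$ is convex and vanishes at $E=0$. So each $D>0$ determines a unique positive $E$, which depends smoothly on $a$ and is $O(a^{-2})$ for large $a$.

Put $x=E^2-B^2$, so that $1+16\alpha x>0$. For $x\ge0$, Eq.(\ref{em}) gives $\rho_{EM}>0$ directly. For $x<0$ we write $\rho_{EM}=ED-\frac12x(1+8\alpha x)$, which is again positive. The constraint now gives $h^2=1+(W+a^2\rho_{EM})/r>1$, so $\Theta$ never vanishes.

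For expanding solutions, the proofs of Lemmas \ref{cont} and \ref{capt}(a),(b) use the electromagnetic fluid only through the boundedness of $a^2\rho_{EM}$. They therefore apply here.
\end{proof}

Only the range $h>1$ occurs for these expanding solutions. The convergence thus holds for the unmodified law $\zeta=\zeta_0\Theta$ of \cite{sm}. The absence of a bounce agrees with \cite{vol}.

\section{Power-Law Scale Factor}

Consider a solution that converges to $P^-$. By Lemma \ref{capt}(b), $y-y_*$ is integrable with respect to $\ln a$. Eq.(\ref{rho}) then shows that $\rho a^{4(1-y_*)}$ has a positive limit. Since $\Theta^2/3\rho\to1$, integration and Eq.(\ref{ray}) give
\[
a(t)=a_\infty\,t^{1/[2(1-y_*)]}\,(1+o(1)),\qquad q=-\frac{a\ddot a}{\dot a^2}\to1-2y_*<0 .
\]
The exponent does not depend on $\alpha$, on the field strengths or on the Bianchi type.

The proof of Lemma \ref{capt}(b) also gives $\sigma/\Theta=O(a^{1-2y_1})$. Hence the rescaled metric $a^{-2}g$ converges, and $\dot g$ is positive definite at late times. The spatial momentum of a causal geodesic is then nonincreasing, so the derivative of $t$ with respect to the affine parameter is bounded. These spacetimes are therefore future causally geodesically complete.

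At $P_c$ we have $r=3(1+\dot a^2)$, which fixes the limit of $\dot a$. The three asymptotic forms are listed in Table \textbf{2}.

\begin{table}[ht]
\centering
\textbf{Table 2: Late-Time Scale Factors}\\[2mm]
\begin{tabular}{|c|c|c|}
\hline
\textbf{Point}&\textbf{Scale factor}&\textbf{Phase}\\
\hline
$P^-$&$a_\infty t^{1/[2(1-y_*)]}$&Accelerating\\
\hline
$P_c$&$h_c(1-h_c^2)^{-1/2}\,t$&Coasting\\
\hline
$P_s$&$(2n/3)^{1/6}$&Static\\
\hline
\end{tabular}
\end{table}

\section{Outlook}

We have determined the future of Bianchi universes containing nonlinear viscous radiation and a magnetic fluid of NLED. For $\zeta_c<\zeta_0<\zeta_b$, the sink $P^-$ attracts all solutions of types I--VIII and almost all closed FRW solutions. Under condition (\ref{V}), it attracts almost all solutions of type IX. Each of these solutions stops oscillating after a finite time, isotropizes and accelerates forever.

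This gives a precise meaning to the suggestion of \cite{sm} that viscosity and the electromagnetic field both stabilize accelerated expansion. The viscous parameters alone fix the threshold $\zeta_c$ and the final expansion rate. The nonlinear magnetic term enlarges the basin of attraction: without it an open set of solutions collapses, and with it the basin has full measure. Viscosity is not always helpful, since for $\nu^2>\frac12$ and $\zeta_0>\zeta_b$ it overcomes the bounce.

The results have the following limits. We have not decided the endpoint $\zeta_0=\zeta_b$. For bounded laws that violate the integral condition in (\ref{V}), such as $\zeta\propto\sqrt\rho$, Steps 1--3 still apply. They show that every type IX solution is global, and that it converges to $P^-$ or $P_s$ or else has $a\to\infty$ with $\dot a$ bounded. For such laws we have not shown that the last class has measure zero. Finally, the theorems concern homogeneous, non-tilted solutions with the averaged electromagnetic fluid (\ref{em}), which is used at strong fields near the bounce. They make no claim about inhomogeneous perturbations.

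\end{document}
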